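\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{notn}{Notation}
\newtheorem*{remark}{Remark}
\newtheorem{quest}{Question}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GK}{\operatorname{GKdim}}
\newcommand{\Kdim}{\operatorname{Kdim}}
\newcommand{\gldim}{\operatorname{gldim}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Mod}{\mbox{-}\mathrm{Mod}}
\newcommand{\G}{\langle\Gamma\rangle}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\co}{\mathcal{O}}

\begin{document}

\title{Dimension and classification of irreducible representations of quantum algebras}
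\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We reduce the classification of simple modules over a quantum nilpotent algebra (CGL extension) to the same problem for a finite, explicit list of quantum tori. Each simple module comes from a unique simple module over a unique torus on the list, and the two Gelfand--Kirillov dimensions differ by a known integer. For quantum Schubert cells the list is indexed by Deodhar's distinguished subexpressions. We also show that every torus-invariant prime factor has, once its homogeneous normal elements are inverted, a faithfully flat cover by quantum tori. In the uniparameter case we deduce Bernstein's inequality, show that it is attained by a simple module for every primitive ideal, and compute the Krull dimension of every prime factor. In particular, over $\mathbb{C}$ a simple factor of $U_q^+(\mathfrak g)$ of Gelfand--Kirillov dimension $2d$ has Krull and global dimension $d$, as the Weyl algebra does. The classification and the sharp inequality also hold for simple modules over $\co_q(G)$.
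\end{abstract}

\section*{Introduction}

This paper studies the simple modules of generic quantum algebras, such as quantum matrices and the positive part $U_q^+(\mathfrak g)$ of a quantised enveloping algebra. The classical model is Dixmier's theorem, which identifies each primitive factor of the enveloping algebra of a complex nilpotent Lie algebra with a Weyl algebra $A_d$. Such a factor therefore has Gelfand--Kirillov dimension $2d$. Its nonzero modules have dimension at least $d$, by Bernstein's inequality, and this bound is attained. Its Krull and global dimensions are both $d$. We refer to \cite{KL,MR} for these facts and for Gabber's extension of the inequality to algebraic Lie algebras, and to \cite{Lo} for an extension to other filtered quantisations.

The quantum counterparts of nilpotent enveloping algebras are the CGL extensions of \cite{LLR}. Their prime ideals are described by the stratification theory of Goodearl and Letzter \cite{GLe} and by Cauchon's deleting-derivations algorithm \cite{Ca}. With these tools Bell, Launois and Nguyen \cite{BLN} proved that the primitive factors of a uniparameter CGL extension have even Gelfand--Kirillov dimension. The dimensions that occur, and the number of strata in which they occur, were then studied in \cite{BL,BCL}. The other properties listed above concern modules, and Cauchon's algorithm does not control modules: it reaches a quantum torus by inverting elements that are not normal, and a faithful simple module may vanish on the way. As far as we know, these properties have been established only in special families, notably quantum tori \cite{MP,Br} and quantised Weyl algebras and their relatives \cite{Jor,Ri,BGMM}.

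Our first aim is to do for simple modules what Cauchon did for prime ideals. To an arbitrary CGL extension $R$ in $N$ variables we attach at most $2^N$ \emph{admissible words} $\gamma$. Each comes with an explicit quantum torus $T_\gamma$, an integer $m(\gamma)$ and an exact functor $I_\gamma$ from $T_\gamma$-modules to $R$-modules. We prove that every simple $R$-module $L$ is the socle of $I_\gamma(V)$ for exactly one word $\gamma$ and one simple $T_\gamma$-module $V$, and that
$$\GK L=\GK V+m(\gamma)$$
(Theorem \ref{classification}). The words with $m(\gamma)=0$ correspond to the torus-invariant primes. The remaining words account for modules that the stratification of the prime spectrum does not distinguish. For quantum matrices this amounts to replacing Cauchon diagrams by the Go-diagrams of Kodama and Williams \cite{KW}. We do not classify the simple modules of the tori themselves, and not every $V$ occurs. In the uniparameter case, however, we obtain a bijection for the modules of minimal dimension once normal elements are inverted (Theorem \ref{holonomic}).

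Our second aim is to establish the remaining consequences of Dixmier's theorem. For every uniparameter CGL extension over an algebraically closed field, and every nonzero finitely generated module $M$, we prove that
$$\GK M\ \geq\ \tfrac12\GK(R/\Ann M).$$
Moreover, each primitive ideal is the annihilator of a simple module for which equality holds (Theorems \ref{bernstein} and \ref{holonomic}). For every prime ideal $P$ we obtain
$$\Kdim(R/P)\ =\ \GK(R/P)-\tfrac12\min\{\GK(R/Q)\mid Q\supseteq P \mbox{ primitive}\}$$
(Theorem \ref{krull}). In characteristic zero, a simple factor of dimension $2d$ has global dimension $d$. The inequality and the formulas have multiparameter versions, which we also prove. All of this rests on Theorem \ref{atlas}: the localised factors of $R$ by its invariant primes are covered by finitely many quantum tori, in such a way that no nonzero module vanishes on all of them.

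Several ideas come from elsewhere. The homomorphism $\theta$ of Section \ref{onevariable} is Cauchon's. The normal elements used there were constructed in \cite{LLR,GY1,GLa}, and part 1 of Theorem \ref{atlas} is essentially due to Goodearl and Launois \cite{GLa}. Proposition \ref{kashiwara} is modelled on Kashiwara's lemma for $\mathcal D$-modules, and admissible words on Deodhar's decomposition of flag varieties \cite{De}. Faithfully flat families of localisations were used for Krull and global dimensions by Hodges and Smith \cite{HS} and by Jordan \cite{Jor}. For quantum tori we rely on a theorem of Brookes \cite{Br}.

The first section analyses the adjunction of one variable and constructs the cover by quantum tori. The second contains the classification and the results on dimensions. In the third we specialise to quantum Schubert cells, quantum matrices and $\co_q(G)$, and end with some data and questions.

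The following conventions are in force.
\\$\bullet$ $\K$ is a field, and modules are left modules unless we say otherwise.
\\$\bullet$ We write $a\sim b$ if $a\in\K^*b$. Elements $a,b$ \emph{quasi-commute} if $ab\sim ba$.
\\$\bullet$ The Gelfand--Kirillov dimension of a module is the supremum of those of its finitely generated submodules.
\\$\bullet$ A module is \emph{$u$-torsion} if the element $u$ acts on it locally nilpotently.
\\$\bullet$ We use freely that ideals of a noetherian ring extend to ideals of its Ore localisations.

\section{Localisations of CGL extensions.}

In this section we attach to each invariant prime of a CGL extension a finite family of quantum tori that detects all modules. The proof is by induction on the number of variables, and most of the work lies in the description of a single step.

\subsection{CGL extensions and quantum tori.}

Let
$$R=\K[X_1][X_2;\sigma_2,\delta_2]\cdots[X_N;\sigma_N,\delta_N]$$
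be an iterated Ore extension, and let $R_j$ be the subalgebra generated by $X_1,\dots,X_j$. We put $R_0=\K$, $\sigma_1=\mathrm{id}$ and $\delta_1=0$.

\begin{defn}[\cite{LLR}]
The algebra $R$ is a \emph{CGL extension} if the $\delta_j$ are locally nilpotent and a torus $H$ acts rationally on $R$ by automorphisms, in such a way that:
\begin{enumerate}
\item each $X_i$ is an $H$-eigenvector;
\item for each $j$, some $h_j\in H$ acts on $R_{j-1}$ as $\sigma_j$ and multiplies $X_j$ by a scalar that is not a root of unity.
\end{enumerate}
Write $\sigma_j(X_i)=\lambda_{j,i}X_i$ for $i<j$. We call $R$ \emph{torsion-free} if the $\lambda_{j,i}$ generate a torsion-free group, and \emph{uniparameter} if they are all powers of one scalar $q$ that is not a root of unity.
\end{defn}

The action of $H$ is the same thing as a grading by the character lattice of $H$. The words \emph{graded} and \emph{homogeneous} refer to this grading, so that the graded ideals are the $H$-invariant ones. We recall from \cite{GLe} and \cite[Part II]{BG} that $R$ has finitely many graded primes, all completely prime. The largest graded ideal $(P:H)$ inside a prime $P$ is prime, and the primes with $(P:H)=J$ form the \emph{stratum} of $J$. A prime is primitive exactly when it is maximal in its stratum.

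A \emph{quantum torus} of rank $n$ is an algebra generated by $n$ pairwise quasi-commuting units and their inverses, with the ordered monomials as a basis. In a graded quantum torus we require the generators to be homogeneous.

\begin{notn}
For $D\subseteq\{1,\dots,N\}$, let $T_D$ be the quantum torus with generators $Y_i$ ($i\in D$) and relations $Y_jY_i=\lambda_{j,i}Y_iY_j$ for $i<j$. We give $Y_i$ the degree of $X_i$.

Let $\Gamma$ denote a choice of elements $g_1,\dots,g_r\in H$ and of nonzero scalars $\nu_{k,i}$ for $i<k$. For a graded algebra $S$, we write $S\G$ for the skew Laurent ring $S[\tau_1^{\pm1},\dots,\tau_r^{\pm1}]$ in which
$$\tau_ia=(g_i\cdot a)\tau_i\quad(a\in S),\qquad \tau_k\tau_i=\nu_{k,i}\tau_i\tau_k\quad(i<k).$$
We refine the grading of $S\G$ by the exponents of the $\tau_i$. Note that $T_D\G$ is a quantum torus, and that $S\G$ is graded-simple if $S$ is.
\end{notn}

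\subsection{Tame localisations.}

We need a class of localisations under which the growth of modules behaves well.

\begin{defn}
Let $S\subseteq S'$ be graded domains, with $S$ noetherian. Let $u\in S$ be homogeneous and invertible in $S'$. We call $S'$ an \emph{elementary localisation of $S$ at $u$} if it is generated by finitely many homogeneous elements $v$, each of which quasi-commutes with $u$ and satisfies $u^ev\in S$ for some $e\geq0$. A finite succession of elementary localisations is a \emph{tame localisation}.
\end{defn}

\begin{lem}\label{tame}
An elementary localisation at $u$ is the left and right Ore localisation $S[u^{-1}]$. If $S'$ is a tame localisation of $S$, then the following hold.
\begin{enumerate}
\item An $S'$-module has the same Gelfand--Kirillov dimension over $S$ and over $S'$.
\item For an $S$-module $M$ we have $\GK(S'\otimes_SM)\leq\GK M$, with equality if $M\to S'\otimes_SM$ is injective.
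\item $S'\G$ is a tame localisation of $S\G$, and $S'\G\otimes_{S\G}M=S'\otimes_SM$ for every $S\G$-module $M$.
\end{enumerate}
\end{lem}
\begin{proof}
It is enough to treat an elementary localisation. Let $U$ be the span of $1$ and the generators $v$, and choose $e$ so that $U_0:=u^eU=Uu^e$ lies in $S$. Then $U^k=u^{-ek}U_0^k=U_0^ku^{-ek}$, which gives the first assertion. It also gives $\dim U^kM_0=\dim U_0^kM_0$ for every finite-dimensional subspace $M_0$ of an $S'$-module, and this proves 1.

Each finite-dimensional subspace of $S'\otimes_SM$ lies in some $U^k(1\otimes M_0)$ with $M_0\subseteq M$ finite-dimensional, so the same equality proves the inequality in 2. The case of equality follows from 1. Part 3 holds because the $\tau_i$ quasi-commute with $u$.
\end{proof}

\subsection{Adjoining one variable.}\label{onevariable}

In this subsection and the next we make the following assumptions.
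\\$\bullet$ $A$ is a graded noetherian domain, generated by finitely many homogeneous elements $a_i$.
\\$\bullet$ $E=A[x;\sigma,\delta]$ is graded, with $x$ homogeneous and $\delta$ locally nilpotent. Some $h\in H$ acts on $A$ as $\sigma$, and $h\cdot x=\lambda x$ with $\lambda$ not a root of unity.
\\$\bullet$ $p\in A$ is nonzero, homogeneous and quasi-commutes with each $a_i$. The algebra $A^\circ:=A[p^{-1}]$ is graded-simple, and some tame localisation $T$ of $A^\circ$ is a quantum torus.

Thus every nonzero graded ideal of $A$ contains a power of $p$. We extend $\sigma$ and $\delta$ to $\Frac A$.

\begin{lem}\label{inner}
There is $f\in A^\circ$, homogeneous of the same degree as $x$ and zero if $\delta=0$, such that $\delta(a)=fa-\sigma(a)f$ for all $a\in\Frac A$. Put $y:=x-f$. Then $E[p^{-1}]=A^\circ[y;\sigma]$, and $A^\circ[y^{\pm1};\sigma]$ is graded-simple. Exactly two graded primes of $E$ meet $A$ in zero, namely $0$ and the kernel of the map $E\to A^\circ$ that fixes $A$ and sends $x$ to $f$.
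\end{lem}
\begin{proof}
The formula $\delta(u^{-1})=-\sigma(u)^{-1}\delta(u)u^{-1}$ shows that $\delta$ preserves $A^\circ$ and $T$. Split $\delta|_T$ into its finitely many components for the grading of $T$ by exponents. A nonzero component $\partial$ is a $\sigma$-derivation, and there is a monomial $t$ such that $\partial(a)=\beta_ata$, with $\beta_a\in\K$, for all monomials $a$. This $t$ has the degree of $x$, so $\sigma(t)=\lambda t$.

Suppose that $ta=\chi at$ and $\sigma(a)=\nu a$. Applying $\partial$ to the first relation gives $\beta_t+\lambda\beta_a=\beta_a+\nu\chi^{-1}\beta_t$, that is,
$$\partial(a)=\frac{\beta_t}{1-\lambda}\,(ta-\sigma(a)t).$$
Summing over the components, we find $f\in T$ with the required formula on $T$, and hence on $\Frac A$. The set $\{a\in A^\circ\mid af\in A^\circ\}$ is a nonzero graded left ideal. It is also a right ideal, since $a\sigma(b)f=(af)b-a\delta(b)$. Hence $f\in A^\circ$, and $ya=\sigma(a)y$ for all $a\in A^\circ$.

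A graded ideal of $A^\circ[y^{\pm1};\sigma]$ is stable under $a\mapsto y^{-1}(h\cdot a)y$, which acts on $A^\circ y^k$ by $\lambda^k$. If the ideal is nonzero, it therefore meets $A^\circ$ nontrivially and is the whole ring. It follows that the graded primes of $A^\circ[y;\sigma]$ are $0$ and $(y)$. Contracting them to $E$ gives the last assertion.
\end{proof}

\emph{Until the end of Section \ref{torsion} we assume that $\delta\neq0$.} Put $s:=f^{-1}$ and let $C$ be the kernel of $\delta$ on $\Frac A$. This is an $H$-stable division ring. We have $\sigma(s)=\lambda^{-1}s$, so Lemma \ref{inner} gives
\begin{equation}\label{slice}
sb=\sigma^{-1}(b)s,\qquad \delta(bs^k)=(1-\lambda^{-k})\sigma(b)s^{k-1}\qquad(b\in C).
\end{equation}
The powers of $s$ are thus independent over $C$. They span a skew polynomial ring $C[s]=C[s;\sigma^{-1}]$, which contains the kernel of $\delta$ and is mapped onto itself by $\delta$. As $\delta$ is locally nilpotent on $A$, we get $A\subseteq C[s]$. Let $\pi:C[s]\to C$ be the constant term homomorphism, and put $B:=\pi(A)$. This is a graded factor ring of $A$.

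\begin{prop}\label{structure}
\begin{enumerate}
\item We have $p=cs^n$ for some $n\geq1$ and some $c\in C$ that quasi-commutes with $s$. For $0\leq k\leq n$, the element $c_k:=cs^k$ satisfies $c_k\sim\delta^{n-k}(p)$, and so is a homogeneous element of $A$.
\item The element $c\in B$ quasi-commutes with each $\pi(a_i)$, and $B^\circ:=B[c^{-1}]$ is graded-simple.
\item $B^\circ[s;\sigma^{-1}]$ is an elementary localisation of $A$ at $c$.
\end{enumerate}
\end{prop}
\begin{proof}
1. Let $\varphi$ be conjugation by $p$. It preserves $A$, and it preserves the degree in $s$ of elements of $A$, so it preserves $A\cap C$. For $b\in C$, the nonzero left ideal $\{a\in A\mid ab\in A\}$ is $\delta$-stable, so it contains a nonzero element of $A\cap C$. Hence $C=\Frac(A\cap C)$ and $\varphi(C)=C$. Since $\delta\neq0$, the ring $A$ has an element of degree one in $s$, and therefore elements of every degree. So $C[s]=CA$, and $p$ is normal in $C[s]$.

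The ideal $pC[s^{\pm1}]$ is stable under $a\mapsto s\sigma(a)s^{-1}$, which acts on $Cs^k$ by $\lambda^{-k}$. It therefore contains a unit. Thus $p$ is a unit of $C[s^{\pm1}]$, that is, $p=cs^n$. If $n$ were $0$, we would have $s^{-1}=f\in A^\circ\subseteq C[s]$, which is false. Finally $\sigma(p)\sim p$ gives $\sigma(c)\sim c$, and the other claims follow from (\ref{slice}).

2 and 3. Comparing the coefficients of $s^n$ in $pa_i\sim a_ip$ gives $c\pi(a_i)\sim\pi(a_i)c$. By (\ref{slice}), the coefficient of $s^k$ in $a\in A$ is a scalar multiple of $\sigma^{-k}\pi\delta^k(a)$. Hence $A\subseteq B[s;\sigma^{-1}]$.

We claim that for each homogeneous $a\in A$ there is $e$ with $c^e\pi(a)\in A$. We use induction on the degree $k$ of $a$ in $s$, the case $k=0$ being trivial. The leading coefficient $b$ of $a$ is a scalar multiple of $\delta^k(a)$, so it lies in $A\cap C$. Conjugation by $c$ acts on $C$ as $\varphi\sigma^n$, so it preserves $A\cap C$. Hence $c^kbs^k\sim(c^kbc^{-k})c_1^k$ lies in $A$. Then $c^k(a-bs^k)$ is a homogeneous element of $A$ of smaller degree in $s$, with constant term $c^k\pi(a)$. The claim follows. As $cs\in A$, the generators $\pi(a_i),c^{-1},s$ now show that 3 holds.

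If $I$ is a nonzero graded ideal of $B^\circ$, then $I[s]\cap A$ is a nonzero graded ideal of $A$. It contains some $p^k\sim c^ks^{nk}$, so $c^k\in I$ and $I=B^\circ$.
\end{proof}

By (\ref{slice}) we have $xb=\sigma(b)x$ for $b\in B^\circ$, and $xs=\lambda^{-1}sx+1-\lambda^{-1}$. So $x$ and $s$ generate a quantised Weyl algebra. The element $z:=1-sx=-sy$ commutes with $B^\circ$, and
\begin{equation}\label{weyl}
z=\lambda(1-xs),\qquad zs=\lambda^{-1}sz,\qquad zx=\lambda xz.
\end{equation}
Put $\hat p:=py^n$. Since $p$ and $y$ quasi-commute with the $a_i$, so does $\hat p$. We also have $\hat p\sim cz^n$, so $\hat p$ quasi-commutes with $x$. Finally, $z^n$ is a linear combination of the $x^ks^k$ with $k\leq n$, whence
\begin{equation}\label{phat}
\hat p\ \in\ \sum_{k=0}^n\K\,x^kc_k\ \subseteq\ E.
\end{equation}
We may therefore form $S:=E[\hat p^{-1}]$.

\begin{prop}\label{three}
The algebra $S$ has elementary localisations at $p$, at $c$ and at $x$:
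$$S[p^{-1}]=A^\circ[y^{\pm1};\sigma],\qquad S[c^{-1}]=B^\circ[s;\sigma^{-1}][x;\sigma,\delta][z^{-1}],\qquad S[x^{-1}]=\theta(A^\circ)[x^{\pm1};\sigma],$$
where $\theta:A^\circ\to\Frac E$ is an injective $H$-equivariant homomorphism.
\end{prop}
\begin{proof}
The first two rings contain $S$, because $\hat p=py^n\sim cz^n$ is a unit in both. For the first use the generators $a_i,p^{-1},y^{\pm1}$, noting that $py\in E$ and $y^{-1}=y^{n-1}\hat p^{-1}p$. For the second use $\pi(a_i),c^{-1},s,x,z^{-1}$, noting that $z^{-1}\sim z^{n-1}\hat p^{-1}c$.

Define $\theta$ on $B^\circ[s;\sigma^{-1}]$ to be the identity on $B^\circ$ and to send $s$ to $s-x^{-1}=-zx^{-1}$. The elements $z^kx^l$ are independent over $B^\circ$. Together with (\ref{weyl}), this shows that $\theta$ is an injective equivariant homomorphism, that $x\theta(a)=\theta(\sigma(a))x$, and that the powers of $x$ are independent over the image of $\theta$.

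Since $x^{-1}s=\lambda sx^{-1}+(1-\lambda)x^{-2}$, we can write $\theta(a)$ as a finite sum $\sum_{k\geq0}\theta_k(a)x^{-k}$, with $\theta_k(a)\in B^\circ[s;\sigma^{-1}]$ and $\theta_0(a)=a$. Let $a$ be homogeneous with $\sigma(a)=\nu a$. Comparing coefficients in $x\theta(a)=\nu\theta(a)x$ gives
$$\nu(1-\lambda^k)\theta_k(a)=\delta(\theta_{k-1}(a))\qquad(k\geq1).$$
Thus $\theta_k(a)\sim\delta^k(a)$. So $\theta(A)\subseteq\sum_kAx^{-k}$, and induction on the degree in $s$ gives $A\subseteq\theta(A)[x^{\pm1};\sigma]$. Moreover $\theta(p)\sim\hat px^{-n}$. Extend $\theta$ to $A^\circ$. The generators $\theta(a_i),\theta(p)^{-1},x^{\pm1}$ then show that $\theta(A^\circ)[x^{\pm1};\sigma]$ is an elementary localisation of $S$ at $x$.
\end{proof}

\subsection{Torsion modules.}\label{torsion}

We now describe the modules that vanish when $p$ is inverted.

\begin{prop}\label{kashiwara}
Let $\Gamma$ be arbitrary. On a $p$-torsion $S\G$-module, $c$ acts bijectively and $x$ acts injectively. There is an equivalence
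$$\Phi:V\longmapsto\bigoplus_{k\geq0}x^kV$$
from the category of $B^\circ\G$-modules to the category of $p$-torsion $S\G$-modules, and $\GK\Phi(V)=\GK V+1$ for $V\neq0$.
\end{prop}
\begin{proof}
Suppose first that a module $M\neq0$ is both $p$-torsion and $c$-torsion. The elements $c_0,\dots,c_n$ quasi-commute pairwise, and they act locally nilpotently because $c_k^n\sim c^{n-k}p^k$. So they kill a common nonzero vector. By (\ref{phat}) this vector is killed by the unit $\hat p$, a contradiction.

Now let $M$ be any $p$-torsion module. Then $M[c^{-1}]$ is $p$-torsion too, as $p$ and $c$ quasi-commute. The kernel and cokernel of $M\to M[c^{-1}]$ are both $p$-torsion and $c$-torsion, so they vanish. Since $p=cs^n$, we conclude that the $p$-torsion $S\G$-modules are exactly the $s$-torsion $S[c^{-1}]\G$-modules.

For such a module $M$, the kernel $V$ of $s$ is a $B^\circ\G$-module. By (\ref{weyl}), for $v\in V$ we have
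\begin{equation}\label{fock}
z\,x^kv=\lambda^{k+1}x^kv\quad(k\geq0),\qquad s\,x^kv=(1-\lambda^k)x^{k-1}v\quad(k\geq1).
\end{equation}
So the sum of the $x^kV$ is direct, and $s^kx^k$ acts on $V$ by a nonzero scalar. If $s^{k+1}m=0$, then subtracting a suitable multiple of $x^ks^km$ from $m$ leaves an element killed by $s^k$. By induction $M=\bigoplus_kx^kV$, and $x$ acts injectively.

Conversely, given $V$, let $s$ act on it by zero and induce from $B^\circ[s;\sigma^{-1}]\G$ to $B^\circ[s;\sigma^{-1}][x;\sigma,\delta]\G$. The result is $\bigoplus_kx^kV$, and (\ref{fock}) holds in it. Hence $z$ acts bijectively, $s$ acts locally nilpotently, and the kernel of $s$ is $V$. The two constructions are mutually inverse.

Let $U_0$ be spanned by $1$ and a finite set of homogeneous generators of $B^\circ\G$. Put $U:=U_0+\K x+\K s+\K z^{-1}$. For a finite-dimensional $V_0\subseteq V$, relations (\ref{fock}) give
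$$U^kV_0\ \subseteq\ \bigoplus_{l\leq k}x^lU_0^kV_0\ \subseteq\ U^{2k}V_0.$$
With Lemma \ref{tame}, this proves the last assertion.
\end{proof}

\subsection{An atlas of quantum tori.}

We return to the CGL extension $R$. For a graded prime $J$, put
$$D(J):=\{\,j\mid J\cap R_j=(J\cap R_{j-1})R_j\,\}.$$

\begin{thm}\label{atlas}
Let $J$ be a graded prime of a CGL extension $R$.
\begin{enumerate}
\item There is a nonzero homogeneous $p\in R/J$, quasi-commuting with the images of all the $X_i$, such that $R_J:=(R/J)[p^{-1}]$ is graded-simple.
\item There are finitely many tame localisations $T_1,\dots,T_l$ of $R_J$, each isomorphic to $T_{D(J)}$ as a graded algebra, such that every nonzero $R_J$-module $M$ satisfies $T_i\otimes_{R_J}M\neq0$ for some $i$.
\item $R_J$ has finite global dimension.
\end{enumerate}
\end{thm}

Any nonzero homogeneous normal element of $R/J$ divides a power of $p$, and so is a unit of $R_J$. Hence $R_J$ does not depend on the choice of $p$. We call the $T_i$ the \emph{charts} of $R_J$. By Lemma \ref{tame}, the $T_i\G$ have the property in part 2 relative to $R_J\G$.

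\begin{proof}
We use induction on $N$, the case $N=0$ being trivial. The graded prime $J':=J\cap R_{N-1}$ is $\delta_N$-stable. By the inductive hypothesis, Section \ref{onevariable} applies to $A=R_{N-1}/J'$ and $E=R/J'R$. Let $T_i'$ be the charts of $A^\circ$.

Suppose that $J\neq J'R$. By Lemma \ref{inner}, $R/J$ is the subalgebra of $A^\circ$ generated by $A$ and $f$. Either $f=0$, or $p$ quasi-commutes with $f$ by Proposition \ref{structure}. So $R_J=A^\circ$, and $D(J)=D(J')$.

Suppose next that $J=J'R$ and that $\delta=0$ on $A$. Inverting $px$ gives the graded-simple ring $R_J=A^\circ[x^{\pm1};\sigma]$. It has finite global dimension, and we take the charts $T_i'[x^{\pm1};\sigma]$.

Finally, suppose that $J=J'R$ and $\delta\neq0$. We show that $\hat p$ and $S=E[\hat p^{-1}]$ have the required properties. By Proposition \ref{kashiwara}, a nonzero $S$-module cannot vanish on inverting $p$ and also on inverting $x$. By Proposition \ref{three}, both $S[p^{-1}]$ and $S[x^{-1}]$ are isomorphic to $A^\circ[y^{\pm1};\sigma]$. We may therefore take as charts the algebras
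$$T_i'[y^{\pm1};\sigma]\qquad\mbox{and}\qquad\theta(T_i')[x^{\pm1};\sigma],$$
where $\theta$ is extended to $\Frac A$. They are all isomorphic to $T_{D(J')\cup\{N\}}$. If $I$ is a nonzero graded ideal of $S$, then $S/I$ vanishes in both localisations, since these are graded-simple. So $I=S$.

It remains to prove 3 in this case. The ring $B$ is a factor of $R_{N-1}$ by a graded prime, so $B^\circ$ has finite global dimension by induction and Proposition \ref{structure}. Hence $S[p^{-1}]$ and $S[c^{-1}]$ have finite global dimension, and their modules have bounded flat dimension over $S$. For any $S$-module $M$, the kernel and cokernel of $M\to M[p^{-1}]$ are $p$-torsion, and so are $S[c^{-1}]$-modules. Thus the flat dimension of $M$ is bounded independently of $M$. As $S$ is noetherian, its global dimension is finite.
\end{proof}

\section{Simple modules and their dimensions.}

Here we use the results of Section 1 in two ways. Proposition \ref{kashiwara} leads to the classification of simple modules, and the charts allow us to transfer dimension estimates from quantum tori.

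\subsection{Admissible words.}

Fix $j$, and let $J$ be a $\delta_j$-stable graded prime of $R_{j-1}$. By Lemma \ref{inner}, two graded primes of $R_j$ contract to $J$. We denote them by $J^+:=JR_j$ and $J^0\supsetneq J^+$. For an arbitrary graded prime $I$ of $R_{j-1}$, let $I^\delta$ be the largest $\delta_j$-stable ideal contained in $I$. It is graded.

\begin{lem}\label{core}
The map $I\mapsto I^\delta$ is a bijection from the graded primes of $R_{j-1}$ that are not $\delta_j$-stable onto the $\delta_j$-stable graded primes that do not contain $\delta_j(R_{j-1})$. If Section \ref{onevariable} is applied to $A=R_{j-1}/I^\delta$, then $I/I^\delta$ is the kernel of $\pi|_A$, and $B^\circ=(R_{j-1})_I$.
\end{lem}
\begin{proof}
Let $J$ be $\delta_j$-stable, with $\delta\neq0$ on $A=R_{j-1}/J$. The kernel of $\pi|_A$ is a graded prime containing $p$. By (\ref{slice}) it contains no nonzero $\delta$-stable ideal. Its preimage $I$ in $R_{j-1}$ is therefore not $\delta_j$-stable, and $I^\delta=J$.

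Conversely, let $I$ be a graded prime that is not $\delta_j$-stable. The primes of $R_j$ minimal over $I^\delta R_j$ are graded. Their contractions to $R_{j-1}$ are $\delta_j$-stable primes containing $I^\delta$, and some product of these lies in $I$. So one of them lies in $I$ and equals $I^\delta$. Thus $I^\delta$ is prime.

Pass to $A=R_{j-1}/I^\delta$, on which $\delta\neq0$. Since $I\neq0$, we have $p\in I$. Then $c_k\in I$ for $k\geq1$, because $c_k^n\in Ap$. The $c_k$ with $0\leq k\leq n$ generate a nonzero $\delta$-stable ideal, so $c\notin I$. Hence $I$ is the contraction of a proper graded ideal of $B^\circ[s;\sigma^{-1}]$ containing $s$. As $B^\circ$ is graded-simple, that ideal is $(s)$.
\end{proof}

\begin{defn}
We define \emph{admissible words} $\gamma=(\gamma_1,\dots,\gamma_N)$ in the letters $+,0,\bullet$ recursively, together with graded primes $J_j$ of $R_j$, starting from $J_0=0$.
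\begin{enumerate}
\item If $J_{j-1}$ is $\delta_j$-stable, then either $\gamma_j=+$ and $J_j=J_{j-1}^+$, or $\gamma_j=0$ and $J_j=J_{j-1}^0$.
\item Otherwise $\gamma_j=\bullet$ and $J_j=(J_{j-1}^\delta)^+$.
\end{enumerate}
Put $J(\gamma):=J_N$. Let $m(\gamma)$ be the number of letters $\bullet$, and let $T_\gamma:=T_D$ with $D=\{j\mid\gamma_j=+\}$.
\end{defn}

There are at most $2^N$ admissible words. Each graded prime $J$ equals $J(\gamma)$ for exactly one word with $m(\gamma)=0$, and for that word $T_\gamma=T_{D(J)}$.

\subsection{The classification theorem.}

We define exact functors $I_\gamma:T_\gamma\G\Mod\to R_{J(\gamma)}\G\Mod$, for all $\Gamma$ at once, by induction on $N$. For $N=0$ we take the identity. Otherwise write $\gamma=(\gamma',\gamma_N)$, put $J=J(\gamma)$, and keep the notation of the proof of Theorem \ref{atlas}.
\\$\bullet$ If $\gamma_N=0$, then $R_J=A^\circ$, and we put $I_\gamma:=I_{\gamma'}$.
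\\$\bullet$ If $\gamma_N=+$, then $R_J\G\subseteq A^\circ[y^{\pm1};\sigma]\G=A^\circ\langle\Gamma'\rangle$, where $\Gamma'$ is obtained by adjoining $y$ to the $\tau_i$. Likewise $T_\gamma\G=T_{\gamma'}\langle\Gamma'\rangle$. We let $I_\gamma$ be $I_{\gamma'}$, taken for $\Gamma'$, followed by restriction of scalars.
\\$\bullet$ If $\gamma_N=\bullet$, then $B^\circ=(R_{N-1})_{J(\gamma')}$ by Lemma \ref{core}, and we put $I_\gamma:=\Phi\circ I_{\gamma'}$.

\begin{thm}\label{classification}
Let $R$ be a CGL extension and $J$ a graded prime of $R$.
\begin{enumerate}
\item The category $R_J\G\Mod$ has a finite filtration by localising subcategories whose successive quotients are equivalent to the categories $T_\gamma\G\Mod$, one for each admissible word with $J(\gamma)=J$.
\item If $V$ is a simple $T_\gamma\G$-module, then $I_\gamma(V)$ is uniform, and each of its nonzero submodules has Gelfand--Kirillov dimension $\GK V+m(\gamma)$.
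\item Each simple $R_J\G$-module is isomorphic to the socle of $I_\gamma(V)$ for exactly one word with $J(\gamma)=J$ and, up to isomorphism, exactly one simple $T_\gamma\G$-module $V$.
\item Each simple $R$-module $L$ is isomorphic to the socle of the $R$-module $I_\gamma(V)$ for exactly one admissible word $\gamma$ and, up to isomorphism, exactly one simple $T_\gamma$-module $V$. Moreover
$$(\Ann L:H)=J(\gamma)\qquad\mbox{and}\qquad\GK L=\GK V+m(\gamma).$$
\end{enumerate}
\end{thm}
\begin{proof}
We prove 1--3 by induction on $N$. In the first two cases of the proof of Theorem \ref{atlas}, $R_J\G$ equals $A^\circ\G$ or $A^\circ\langle\Gamma'\rangle$, and there is nothing to do. In the third case $R_J=S$. The words with $J(\gamma)=J$ are then the $(\gamma',+)$ with $\gamma'$ belonging to $A^\circ$, and the $(\gamma',\bullet)$ with $\gamma'$ belonging to $B^\circ$.

The $p$-torsion modules form a localising subcategory of $S\G\Mod$, equivalent to $B^\circ\G\Mod$. The quotient category is $A^\circ\langle\Gamma'\rangle\Mod$. This proves 1.

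For $\gamma_N=\bullet$, part 2 follows from Proposition \ref{kashiwara}. For $\gamma_N=+$, let $M$ be a nonzero $S\G$-submodule of $I_{\gamma'}(V)$. Then $M[p^{-1}]$ is a nonzero $A^\circ\langle\Gamma'\rangle$-submodule, of the same dimension as $M$ by Lemma \ref{tame}. If two such localisations intersect nontrivially, so do the submodules themselves. This proves 2.

By 2, the socle of $I_\gamma(V)$ is zero or simple. So for 3 we must show that a simple module $L$ embeds in exactly one $I_\gamma(V)$. Either $L$ is $p$-torsion, or $p$ acts injectively on $L$.

In the first case $L$ can only embed in an $I_\gamma(V)$ with $\gamma_N=\bullet$. It does so exactly when the simple module $\Phi^{-1}(L)$ embeds in $I_{\gamma'}(V)$. In the second case we must have $\gamma_N=+$, and $L$ embeds in $I_\gamma(V)$ exactly when the simple module $L[p^{-1}]$ embeds in $I_{\gamma'}(V)$. In both cases the inductive hypothesis applies.

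For 4, let $J=(\Ann L:H)$, and let $p\in R/J$ be as in Theorem \ref{atlas}. The homogeneous normal element $p$ does not annihilate $L$, so it acts bijectively, and $L$ is a simple $R_J$-module. Conversely, suppose that $L$ embeds in an $R_{J_1}$-module for some graded prime $J_1$. Then $J_1\subseteq J$, and equality holds because any larger graded prime contains the element inverted in $R_{J_1}$. Finally, the argument given for 2 shows that $I_\gamma(V)$ remains uniform over $R$. Now apply 2, 3 and Lemma \ref{tame}.
\end{proof}

\begin{remark}
The socle can be zero. For the quantum plane, take the simple module over the quantum torus induced from a character of $\K[X_1^{\pm1}]$. It has no simple submodule over the quantum plane.
\end{remark}

\subsection{Bernstein's inequality.}

For the rest of the paper, \textbf{$\K$ is algebraically closed and $R$ is torsion-free}. When $\Gamma$ is present, the conditions ``torsion-free'' and ``uniparameter'' are understood to include the scalars by which the $\tau_i$ commute with the $X_j$ and with each other.

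For a quantum torus $T$, let $\iota(T)$ be the largest rank of a lattice of exponents whose monomials commute.

\begin{thm}[Brookes \cite{Br}]\label{brookes}
Let $T$ be a quantum torus of rank $n$ over any field. Then $\Kdim T=\gldim T=\iota(T)$, and every nonzero $T$-module has Gelfand--Kirillov dimension at least $n-\iota(T)$.
\end{thm}

Fix $J$ and $\Gamma$, and from now on write $S:=R_J\G$. By torsion-freeness, the exponents of the central monomials of $T_{D(J)}\G$ form a direct summand of the lattice of exponents. So this torus is the tensor product of its centre with a simple quantum torus $T^0$. We put
$$n(J):=\operatorname{rank}T^0,\qquad\iota(J):=\iota(T^0),\qquad\mu(J):=n(J)-\iota(J),$$
leaving $\Gamma$ understood. In the uniparameter case $T^0$ is given by a nondegenerate integral alternating form. Then $n(J)=2d(J)$ is even, and $\iota(J)=\mu(J)=d(J)$.

The next lemma is standard; compare \cite[Chapter 8]{MR}.

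\begin{lem}\label{hilbert}
On finitely generated modules over $R$ or over $S$, Gelfand--Kirillov dimension is exact and takes integer values. In a descending chain of submodules of such a module $M$, only finitely many nonzero factors have the same dimension as $M$.
\end{lem}
\begin{proof}
Give the $X_j$ positive weights that increase so fast that $\delta_j(X_i)$ has smaller weight than $X_jX_i$. For $S$, also give weight $1$ to $p^{-1}$ and to the $\tau_i^{\pm1}$. The associated graded ring is a factor of a quantum affine space with positive weights $w_i$. So a module with a good filtration has a rational Hilbert series with denominator $\prod(1-t^{w_i})$. The order of the pole at $t=1$ is the Gelfand--Kirillov dimension. The leading coefficient there is a positive multiple of $(\prod w_i)^{-1}$ by an integer, and is additive on exact sequences in the usual sense.
\end{proof}

\begin{lem}\label{centre}
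Let $Z$ be the centre of $S$.
\begin{enumerate}
\item If a tame localisation of $S$ is a quantum torus, then its centre is $Z$.
\item Let $P$ be a prime of $S$ and put $\fp=P\cap Z$. Then $P=\fp S$. For each chart $T$, the ring $S/P$ embeds in $T/\fp T\cong(Z/\fp)\otimes T^0$, and $\GK(S/P)=n(J)+\dim Z/\fp$.
\item Every nonzero $S$-module $M$ satisfies $\GK M\geq\mu(J)$. If $M$ is an $S/P$-module that is torsion-free over $Z/\fp$, then $\GK M\geq\mu(J)+\dim Z/\fp$.
\end{enumerate}
\end{lem}
\begin{proof}
1. The centre of the torus contains $Z$ and is spanned by monomials. If $t$ is one of these, then $\{a\in S\mid at\in S\}$ is a nonzero graded ideal of $S$. So $t\in S$.

2. In a ring that is graded by an abelian group and graded-simple, every ideal is generated by its central elements \cite[Chapter II.3]{BG}. Hence $P=\fp S$. By 1 we have $T\cong Z\otimes T^0$. The ideal $S\cap\fp T$ thus meets $Z$ in $\fp$, and so equals $P$. The dimension formula follows from Lemma \ref{tame}.

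3. Choose a chart with $M':=T\otimes_SM\neq0$. Then $\GK M\geq\GK M'\geq\mu(J)$, by Lemma \ref{tame} and Theorem \ref{brookes} applied to $T^0$.

Under the further hypothesis, $M'$ is torsion-free over $Z/\fp$, by flatness. Let $F=\Frac(Z/\fp)$, and choose $e=\dim Z/\fp$ algebraically independent elements of $Z/\fp$. Let $0\neq v\in M'$, and let $U\ni1$ be a finite-dimensional generating subspace of $T^0$. By Theorem \ref{brookes} over $F$, the $F$-rank of $U^kv$ grows with degree at least $\mu(J)$. Multiplying $F$-independent vectors of $U^kv$ by the monomials of degree at most $k$ in the chosen elements gives $\K$-independent vectors. Hence $\GK M'\geq\mu(J)+e$.
\end{proof}

\begin{thm}\label{bernstein}
Let $M$ be a nonzero finitely generated module over a torsion-free CGL extension $R$.
\begin{enumerate}
\item Suppose that all nonzero submodules of $M$ have the same annihilator $P$, as is the case when $M$ is simple. Put $J=(P:H)$. Then
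$$\GK M\ \geq\ \GK(R/P)-\iota(J).$$
\item If $R$ is uniparameter, then $\GK M\geq\frac12\GK(R/\Ann M)$.
\end{enumerate}
\end{thm}
\begin{proof}
1. The ideal $P$ is prime, and the normal element $p\in R/J$ does not lie in $P/J$. The kernel of $p$ on $M$ is a submodule annihilated by $p$, so it is zero. Hence $M$ embeds in $M[p^{-1}]$, and likewise $R/P$ embeds in $R_J/PR_J$. Neither embedding changes the dimension.

Put $\fp=PR_J\cap Z$. Suppose that $\zeta\in Z$ has nonzero kernel on $M[p^{-1}]$. For large $k$, the element $p^k\zeta$ lies in $R/J$ and kills a nonzero submodule of $M$. So $\zeta\in\fp$. Lemma \ref{centre} now gives
$$\GK M\geq\mu(J)+\dim Z/\fp=\GK(R/P)-\iota(J).$$

2. In the situation of 1 we have $\iota(J)=\frac12n(J)\leq\frac12\GK(R/P)$, and the result follows. In general, since $R$ is noetherian, $M$ has a finite filtration whose factors $M_i$ are as in 1, with annihilators $P_i\supseteq\Ann M$. The product of the $P_i$, in a suitable order, annihilates $M$. By exactness, $\GK(R/\Ann M)=\max_i\GK(R/P_i)$, which is at most $2\max_i\GK M_i\leq2\GK M$.
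\end{proof}

\begin{remark}
Part 2 fails for general parameters. Let $X_1,\dots,X_k$ commute, and let $X_{k+1}X_i=q_iX_iX_{k+1}$ with the $q_i$ multiplicatively independent. Inducing the character $X_i\mapsto1$ of $\K[X_1,\dots,X_k]$ gives a faithful module of dimension $1$ over an algebra of dimension $k+1$.
\end{remark}

\subsection{Holonomic modules.}

In this subsection $R$ and $\Gamma$ are uniparameter. If the commutation scalars of a quantum torus $T$ are powers of $q$, let $d(T)$ be half the rank of the matrix of exponents. Equivalently, $2d(T)$ is the rank of $T$ minus the dimension of its centre. We call a finitely generated module over $T$, or over $S=R_J\G$, \emph{holonomic} if its dimension is $d(T)$, respectively $d(J)$. No nonzero module has smaller dimension.

\begin{thm}\label{holonomic}
Let $R$ be a uniparameter CGL extension and $J$ a graded prime of $R$.
\begin{enumerate}
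\item Holonomic $S$-modules have finite length.
\item Taking the socle of $I_\gamma(V)$ gives a bijection
$$\bigsqcup_{J(\gamma)=J}\{\mbox{simple holonomic $T_\gamma\G$-modules}\}\ \longrightarrow\ \{\mbox{simple holonomic $S$-modules}\}$$
on isomorphism classes.
\item Every primitive ideal $P$ of $R$ is the annihilator of a simple $R$-module of Gelfand--Kirillov dimension $\frac12\GK(R/P)$.
\end{enumerate}
\end{thm}
\begin{proof}
Part 1 follows from Lemma \ref{hilbert} and Lemma \ref{centre}.

2. We first show, by induction on $N$, that
\begin{equation}\label{half}
d(J(\gamma))=d(T_\gamma\G)+m(\gamma).
\end{equation}
By Lemmas \ref{tame} and \ref{centre}, the left side is $d(T)$ for any tame localisation $T$ of $S$ that is a quantum torus with commutation scalars in $q^{\Z}$. The inductive step is thus clear if $\gamma_N$ is $0$ or $+$.

Let $\gamma_N=\bullet$, and let $T'$ be a chart of $B^\circ\G$. Inverting $c$, then $s$, and then passing to $T'$, we obtain the tame localisation $T'[z^{\pm1},s^{\pm1}]$ of $S$. Its commutation scalars are powers of $q$. Indeed, $\lambda$ is such a power because it is an eigenvalue of $\sigma$ on a chart of $A^\circ$, with eigenvector $f$. The element $z$ commutes with $T'$ but not with $s$. So the matrix of exponents has rank $2d(T')+2$, and (\ref{half}) follows.

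By (\ref{half}) and Theorem \ref{classification}, a simple submodule of $I_\gamma(V)$ is holonomic exactly when $V$ is. If $V$ is holonomic, then a nonzero cyclic submodule of $I_\gamma(V)$ has finite length by 1. So the socle is nonzero, and 2 follows.

3. We prove the following statement. \emph{If $\fp$ is a maximal ideal of $Z$ and $p$ is a unit of $S$, then $S/\fp S$ has a simple holonomic module on which $p$ acts diagonalisably.}

Take a chart $T$. The image of $p$ in $T/\fp T\cong T^0$ is a unit, hence a scalar multiple of a monomial. Its exponent lies in an isotropic direct summand of rank $d(J)$ of the lattice of exponents. The monomials from this summand span a commutative Laurent polynomial ring. Induce any character of that ring to $T^0$. The resulting module has dimension $d(J)$, and $p$ acts diagonalisably on it. By 1 it has a simple $S$-submodule, as required.

Now let $J=(P:H)$, and let $p$ be the element inverted in $R_J$. Since $P$ is maximal in its stratum, $PR_J=\fp R_J$ with $\fp$ maximal, and $\GK(R/P)=2d(J)$. Let $L$ be the module just constructed. Every $p$-stable subspace of $L$ is $p^{-1}$-stable, so $L$ is simple over $R$. Its annihilator is $P$, because $R_J/\fp R_J$ is simple.
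\end{proof}

\subsection{Krull and global dimensions.}

We again allow $R$ to be any torsion-free CGL extension. If $Q$ is a primitive ideal in the stratum of $J$, we write $\mu(Q):=\mu(J)$. The ring $R_J/QR_J$ is simple, and it equals $R/Q$ when $Q$ is maximal.

\begin{thm}\label{gldim}
We have $\Kdim S=\gldim S=\iota(J)+\dim Z$. If $\fp$ is a maximal ideal of $Z$, then $\Kdim(S/\fp S)=\iota(J)$. If moreover $\K$ has characteristic zero, then $\gldim(S/\fp S)=\iota(J)$.
\end{thm}
\begin{proof}
Let $\Lambda$ be $S$ or $S/\fp S$, and let $\Lambda_i$ be the charts $T_i$ or the rings $T_i/\fp T_i\cong T^0$, accordingly. By Theorem \ref{brookes}, each $\Lambda_i$ has the asserted dimensions. Neither dimension increases under localisation, so we need only the upper bounds for $\Lambda$.

A strict inclusion of left ideals of $\Lambda$ remains strict in some $\Lambda_i$. Hence $\Kdim\Lambda\leq\max_i\Kdim\Lambda_i$.

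Suppose that $g=\gldim\Lambda$ is finite, and take a finitely generated right module $M$ of projective dimension $g$. Then $\Ext^g_\Lambda(M,\Lambda)$ is a nonzero left module. So, for some $i$,
$$\Ext^g_{\Lambda_i}(M\otimes_\Lambda\Lambda_i,\Lambda_i)\ \cong\ \Lambda_i\otimes_\Lambda\Ext^g_\Lambda(M,\Lambda)\ \neq\ 0,$$
and $g\leq\gldim\Lambda_i$.

For $\Lambda=S$, finiteness follows from Theorem \ref{atlas}. It remains to prove it for $S/\fp S$ in characteristic zero. Let $\mathcal X$ be the lattice that grades $S$, and write $\mathbf e^\chi$ for the standard basis of $\K[\mathcal X]$. The centre $Z$ is a Laurent polynomial ring in homogeneous generators, which we scale to be congruent to $1$ modulo $\fp$. Its component of degree zero is a field, since $S$ is graded-simple. So the generators have independent degrees, and sending each monomial $\zeta$ to $\mathbf e^{\deg\zeta}$ embeds $Z$ in $\K[\mathcal X]$. There is an isomorphism
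$$S\otimes_Z\K[\mathcal X]\longrightarrow(S/\fp S)\otimes_\K\K[\mathcal X],\qquad a\otimes\mathbf e^\chi\longmapsto\bar a\otimes\mathbf e^{\chi+\deg a}\quad(a\mbox{ homogeneous}),$$
with inverse $\bar a\otimes\mathbf e^\chi\mapsto a\otimes\mathbf e^{\chi-\deg a}$. In characteristic zero, $\K[\mathcal X]$ is a Laurent polynomial ring over a finite \'etale $Z$-algebra. The left side therefore has finite global dimension, and hence so has $S/\fp S$.
\end{proof}

For the factors of $R$ itself we need one further result, due to Goodearl and Launois \cite{GLa}: a CGL extension is catenary and satisfies $\operatorname{ht}P+\GK(R/P)=\GK R$ for every prime $P$.

\begin{thm}\label{krull}
For every prime ideal $P$ of a torsion-free CGL extension $R$,
$$\Kdim(R/P)\ =\ \GK(R/P)-\min\{\mu(Q)\mid Q\supseteq P\mbox{ primitive}\}.$$
If $R$ is uniparameter, then $\mu(Q)=\frac12\GK(R/Q)$.
\end{thm}
\begin{proof}
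Let $\mu$ be the minimum. By Theorem \ref{bernstein}, every simple $R/P$-module has dimension at least $\mu$, and hence so has every nonzero $R/P$-module. We claim that $\Kdim M\leq\GK M-\mu$ for each nonzero finitely generated $R/P$-module $M$. Indeed, by Lemma \ref{hilbert}, all but finitely many factors of a descending chain in $M$ are zero or have smaller dimension than $M$. The claim follows by induction on $\GK M$. Taking $M=R/P$ gives one inequality.

Now let $Q\supseteq P$ be primitive, in the stratum of $J$. Theorem \ref{gldim} gives
$$\Kdim(R/Q)\geq\Kdim(R_J/QR_J)=\iota(J)=\GK(R/Q)-\mu(Q).$$
By \cite{GLa} there is a chain of primes from $P$ to $Q$ of length $\GK(R/P)-\GK(R/Q)$. Krull dimension drops at each step of this chain. Hence $\Kdim(R/P)\geq\GK(R/P)-\mu(Q)$.
\end{proof}

\section{Quantum Schubert cells, quantum matrices and $\co_q(G)$.}

We now make the preceding results explicit for the standard examples. Throughout, $q\in\K^*$ is not a root of unity, and $\mathfrak g$ is a complex semisimple Lie algebra.

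\subsection{Distinguished subexpressions.}

A reduced expression $w=s_{i_1}\cdots s_{i_N}$ in the Weyl group presents the quantum Schubert cell algebra $U[w]$ as a uniparameter CGL extension, with $R_j=U[s_{i_1}\cdots s_{i_j}]$. Quantum matrices are of this form, and so is $U_q^+(\mathfrak g)$, for which $w$ is the longest element. We use two known facts.
\\$\bullet$ There is an order isomorphism $u\mapsto\mathcal I_w(u)$ from the Bruhat interval $\{u\leq w\}$ onto the graded primes of $U[w]$ \cite{Ya1,Ya2}.
\\$\bullet$ If $w=w's>w'$ with $s$ a simple reflection, then $\mathcal I_w(u)\cap U[w']=\mathcal I_{w'}(\min\{u,us\})$ \cite{LY}.

Following Deodhar \cite{De}, a \emph{distinguished subexpression} is a sequence $(u_0=1,u_1,\dots,u_N)$ in which $u_j\in\{u_{j-1},u_{j-1}s_{i_j}\}$, and $u_j=u_{j-1}s_{i_j}$ whenever $u_{j-1}s_{i_j}<u_{j-1}$.

\begin{prop}\label{deodhar}
The admissible words of $U[w]$ correspond bijectively to the distinguished subexpressions. The letter $\gamma_j$ is $+$, $0$ or $\bullet$ according as $u_j$ is equal to, greater than or less than $u_{j-1}$, and $J(\gamma)=\mathcal I_w(u_N)$.
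\end{prop}
\begin{proof}
It suffices to examine the last step, so let $w=w's$. The $\delta_N$-stable graded primes of $U[w']$ are the contractions of graded primes of $U[w]$. They are therefore the $J=\mathcal I_{w'}(u)$ with $us>u$. For such a prime, $J^+\subsetneq J^0$ forces $J^+=\mathcal I_w(u)$ and $J^0=\mathcal I_w(us)$.

If instead $us<u\leq w'$, the lifting property of the Bruhat order shows that $us$ is the largest $v\leq u$ with $vs>v$. As $\mathcal I_{w'}(u)^\delta$ is a graded prime, it equals $\mathcal I_{w'}(us)$. Thus the two recursions agree.
\end{proof}

By Deodhar's formula \cite{De}, the sum of $(t-1)^{\operatorname{rank}T_\gamma}\,t^{m(\gamma)}$ over the words with $J(\gamma)=\mathcal I_w(u)$ is the Kazhdan--Lusztig polynomial $R_{u,w}(t)$. Theorems \ref{bernstein}, \ref{holonomic} and \ref{gldim} give the following analogue of the properties of Weyl algebras.

\begin{cor}
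Let $\K$ have characteristic zero, and let $\Lambda$ be a simple factor of $U[w]$, for instance of $U_q^+(\mathfrak g)$. Write $\GK\Lambda=2d$. Then $\Kdim\Lambda=\gldim\Lambda=d$, the least dimension of a nonzero $\Lambda$-module is $d$, and the finitely generated modules of dimension $d$ have finite length.
\end{cor}

\subsection{Quantum matrices and quantum groups.}

For $\co_q(M_{m,n})$, the distinguished subexpressions are the $m\times n$ Go-diagrams of \cite{KW}. Let $J_C$ be the graded prime attached to a Cauchon diagram $C$, and let $A_C$ be the skew adjacency matrix of the white squares of $C$, as in \cite{BLN}. Then $\GK(\co_q(M_{m,n})/J_C)$ is the size of $A_C$ \cite{Ca}, and the stratum of $J_C$ has dimension $\dim\ker A_C$ \cite{BL}. Hence $2d(J_C)=\operatorname{rank}A_C$, and we obtain the following.

\begin{cor}
Let $P$ be a primitive ideal of $\co_q(M_{m,n})$ in the stratum of $J_C$. The least Gelfand--Kirillov dimension of a simple module with annihilator $P$ is $\frac12\operatorname{rank}A_C$.
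\end{cor}

Now let $G$ be the simply connected group with Lie algebra $\mathfrak g$. The algebra $\co_q(G)$ is graded by pairs of weights, and its graded primes $\mathcal I_{u,v}$ are indexed by pairs of Weyl group elements. We recall the following from \cite{Jos,Ya2} and \cite[Sections 3 and 4]{GY2}.
\\$\bullet$ Each $\co_q(G)/\mathcal I_{u,v}$ contains a nonzero product $p$ of quantum minors that quasi-commutes with all homogeneous elements. Inverting $p$ gives a graded-simple algebra $\co_q(G^{u,v})$, whose maximal ideals correspond to the primitive ideals in the stratum of $\mathcal I_{u,v}$.
\\$\bullet$ We have $\co_q(G^{u,v})\cong R'\G$, where $R'$ is obtained from a CGL extension $R$ by inverting homogeneous normal elements, and $\Gamma$ acts through the weight grading. All commutation scalars are powers of a fixed root of $q$.

Graded-simplicity forces $R'=R_{(0)}$, so our results apply to $\co_q(G^{u,v})$.

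\begin{cor}
Every simple $\co_q(G)$-module $L$ satisfies
$$\GK L\ \geq\ \tfrac12\GK(\co_q(G)/\Ann L),$$
and every primitive ideal is the annihilator of a simple module for which equality holds. Each simple module is the socle of $I_\gamma(V)$ for a unique pair $(u,v)$, a unique admissible word of the corresponding CGL extension with $J(\gamma)=0$, and a unique simple $T_\gamma\G$-module $V$.
\end{cor}
\begin{proof}
As in the proof of Theorem \ref{classification}, $L$ is a simple module over exactly one $\co_q(G^{u,v})$. The inversion of $p$ is an elementary localisation, so it does not change dimensions. The inequality follows from Lemma \ref{centre}, and the last assertion from Theorem \ref{classification}. For the case of equality, apply the statement in the proof of Theorem \ref{holonomic}(3) to the unit $p$.
\end{proof}

\subsection{Data and questions.}

For $\co_q(M_{2,n})$ we may take $w=(s_2s_1)(s_3s_2)\cdots(s_{n+1}s_n)$. The factor $s_{k+1}s_k$ acts on three adjacent entries $(a,b,k+2)$ of a permutation, where $a,b<k+2$. The last two entries of the result form the pair $(a,b)$ for the next factor. An increasing pair has four distinguished continuations, three increasing and one decreasing. A decreasing pair has three, one increasing and two decreasing. So the number $g_n$ of admissible words satisfies
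$$g_0=1,\qquad g_1=4,\qquad g_n=5g_{n-1}-5g_{n-2}.$$
Table 1 compares $g_n$ with the number $2\cdot3^n-2^n$ of graded primes.

\begin{table}[ht]
\caption{Graded primes and admissible words for $\co_q(M_{2,n})$}
\centering
\begin{tabular}{|l|r|r|r|r|r|}
\hline
$n$ & 1 & 2 & 3 & 4 & 5\\
\hline
graded primes & 4 & 14 & 46 & 146 & 454\\
admissible words & 4 & 15 & 55 & 200 & 725\\
\hline
\end{tabular}
\end{table}

For $n=2$ the one extra word is $(0,+,+,\bullet)$. Its torus is commutative of rank two. It gives a two-parameter family of simple modules of dimension one, on which the upper left generator acts locally nilpotently, and whose annihilators lie in the stratum of zero.

Two natural problems remain open.

\begin{quest}
Which simple $T_\gamma$-modules $V$ that are not holonomic give a module $I_\gamma(V)$ with nonzero socle over $R_{J(\gamma)}$?
\end{quest}

\begin{quest}
Let $P$ be a primitive ideal of a uniparameter CGL extension, with $\GK(R/P)=2d>0$. Is every integer from $d$ to $2d-1$ the dimension of a simple module with annihilator $P$?
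\end{quest}

\end{document}
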